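\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gK}{\mathfrak K}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Jacobi correspondence and the non-relativistic limit for Gesztesy--\v Seba realizations of 1--D Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

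\begin{document}
\maketitle

\begin{abstract}
\noindent
Carlone, Malamud and Posilicano constructed a boundary triplet for the 1--D Dirac operator on intervals whose lengths may tend to zero. They showed that it turns the Gesztesy--\v Seba realizations into Jacobi matrices, and from this they obtained spectral information and the non-relativistic limit. We prove these results by integrating the Dirac equation at the single energy $c^2/2$. The solution formula gives linear coordinates on the graph of the maximal operator, and the coordinates remain valid at $c=\infty$. The only substantive estimate is a lower bound for one $2\times2$ Gram determinant. Weyl functions, the regularization theorem for direct sums and Kre\u\i n's resolvent formula are not needed. The argument also gives a necessary and sufficient condition for the non-relativistic limit.
\end{abstract}

\tableofcontents

\section{Introduction}

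Point interactions are a standard source of solvable models in quantum mechanics \cite{AGHH}. Fix an interval $\cI=(a,b)$ with $-\infty<a<b\le\infty$, points $a=x_0<x_1<\cdots$ tending to $b$, and real strengths $\alpha_n,\beta_n$, $n\in\N$. Put $X=\{x_n\}$ and consider the conditions
\begin{equation}\label{jump}
v(a+)=0,\qquad v(x_n+)-v(x_n-)=\alpha_nu(x_n+),\qquad u(x_n+)-u(x_n-)=\beta_nv(x_n-).
\end{equation}
The Schr\"odinger operators $H_{X,\alpha}$ and $H_{X,\beta}$ with $\delta$- and $\delta'$-interactions act as $-u''$ between the points. They obey \eqref{jump} with $v=u'$, taking $\beta=0$ and $\alpha=0$ respectively. Their relativistic versions $D_{X,\alpha}$ and $D_{X,\beta}$, due to Gesztesy and \v Seba \cite{GS}, act between the points as
\[
D=\begin{pmatrix}c^2/2&-ic\,\frac d{dx}\\[2pt]-ic\,\frac d{dx}&-c^2/2\end{pmatrix},\qquad c>0,
\]
and obey the same conditions with $u=f_1$ and $v=icf_2$. Each of the four operators is first defined on piecewise Sobolev functions that vanish near $b$, and is then closed.

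Let $\Delta_n=(x_{n-1},x_n)$ be the $n$th cell and $d_n$ its length. Let $D_X$ and $H_X$ be the orthogonal sums of the minimal Dirac and Schr\"odinger operators on the cells. We assume $d^*:=\sup d_n<\infty$, but allow $d_*:=\inf d_n=0$. The paper \cite{GS} treats $d_*>0$. Kostenko and Malamud \cite{KM} removed this restriction for Schr\"odinger operators, and Carlone, Malamud and Posilicano \cite{CMP} removed it for Dirac operators. By the main theorem of \cite{CMP} we mean the following four assertions. Numbers in brackets refer to the arXiv version of that paper.
\begin{itemize}
\item[(a)] The mappings \eqref{Gamma} below form a boundary triplet for $D_X^*$ [Theorem 3.10].
\item[(b)] The boundary operators of $D_{X,\alpha}$ and $D_{X,\beta}$ in this triplet are explicit Jacobi matrices [Propositions 5.2 and 5.35].
\item[(c)] The boundary relation of an extension determines its deficiency indices, decides whether its spectrum is discrete, and decides whether it is resolvent comparable with another extension [Corollary 3.12, Propositions 5.4 and 5.17, Theorem 5.26].
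\item[(d)] Convergence of boundary operators as $c\to\infty$ implies the non-relativistic limit for $m$-accumulative or $m$-dissipative extensions, and in particular for the Gesztesy--\v Seba realizations [Theorems 4.8 and 5.43].
\end{itemize}
We prove them in Theorems \ref{triplet}, \ref{jacobi}, \ref{corr} and \ref{limit}, respectively, and in Corollary \ref{GSlimit}. No result of \cite{CMP} is used.

In \cite{CMP}, assertion (a) is reached by computing the Weyl function of each cell and applying a regularization theorem for direct sums that goes back to \cite{MN,KM}. Assertion (c) uses the extension theory of Derkach and Malamud \cite{DM}. Assertion (d) has a five-step proof based on Kre\u\i n's formula, integral representations of Weyl functions and the limit theorem for the free Dirac operator. The same framework was later applied to matrix-valued interactions \cite{BMP,BM} and to metric graphs \cite{GT}.

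Our proof rests on one formula. Put $\eps=1/c$. The square integrable solutions of $(D-c^2/2)f=g$ on the cells are
\begin{equation}\label{key}
f=K_\eps g+\gamma_\eps h,\quad h\in l^2(\N),\qquad\text{and then}\qquad \Gamma_0f=h,\quad\Gamma_1f=\gamma_\eps^*g .
\end{equation}
Here $K_\eps$ is bounded and self-adjoint, and $\gamma_\eps$ is bounded above and below by absolute constants. Both are elementary and depend continuously on $\eps\ge0$. Thus the graph of each extension is, in fixed linear coordinates, its boundary relation plus a fixed space. This gives (a)--(c). Continuity at $\eps=0$ gives (d) and its converse.

Decompositions of the type \eqref{key} belong to the Kre\u\i n--Vi\v sik--Birman--Grubb theory, and their link with boundary triplets is classical \cite{Gru,BGW}. The closest earlier simplification that we know is Posilicano's \cite{Pos}. He normalizes direct sums of trace maps by Gram operators at a common regular point, works out a Schr\"odinger example, and notes that Dirac operators can be handled analogously. That paper offers an alternative to (a), but does not treat (b) or (d). Rescaling the lower spinor component by $c$ is also a standard device \cite[Chapter 6]{Tha}. Our contribution is to identify the particular triplet of \cite{CMP} with \eqref{key}, for all $c\le\infty$ at once, and to obtain all four assertions from this identity.

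Section 2 recalls facts on linear relations. Section 3 proves \eqref{key}, (a) and (c), and Section 4 proves (d). Section 5 proves (b) and derives the principal spectral applications. Two applications stated in \cite{CMP} need correction; see Remark \ref{errata}.

\medskip\noindent\textbf{Notations.}
We write $\gH=L^2(\cI;\C^2)$ and $\cH=l^2(\N)$. The coordinates $2n-1$ and $2n$ of $\cH$ are attached to the cell $\Delta_n$. The finitely supported sequences form $l^2_0$. Inner products are linear in the first argument. The Schatten ideals are $\gS_p$, $0<p\le\infty$, where $\gS_\infty$ consists of the compact operators.

\section{Preliminaries}

A linear relation in a separable Hilbert space $\gK$ is a linear subspace $S\subset\gK^2$. Operators are identified with their graphs. The facts in this paragraph are standard \cite[Chapter 1]{BHS}. The adjoint $S^*$ is the orthogonal complement of $S$ with respect to the Hermitian form
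\[
\omega(\{f,g\},\{\tilde f,\tilde g\})=\tfrac1{2i}\bigl[(g,\tilde f)-(f,\tilde g)\bigr].
\]
The relation $S$ is symmetric, dissipative or accumulative if $\omega$ is zero, nonnegative or nonpositive on $S$. The prefix $m$ means maximal. By von Neumann's decomposition of $S^*$, the deficiency index $n_\pm(S)$ of a closed symmetric $S$ is the supremum of the dimensions of the subspaces of $S^*$ on which $\pm\omega$ is positive definite. For closed $S$, a point $z$ lies in $\rho(S)$ when $E\{f,g\}:=g-zf$ maps $S$ bijectively onto $\gK$. The resolvent is then defined by $(S-z)^{-1}E\{f,g\}=f$. An $m$-accumulative $S$ satisfies $\|(S-z)^{-1}\|\le1/|\im z|$ on $\C_+$, and an $m$-dissipative one satisfies this on $\C_-$.

For a family of relations $S_\eps$, $\eps>0$, we define the closed subspace
\[
\lim S_\eps:=\{F\in\gK^2:\dist(F,S_\eps)\to0\text{ as }\eps\to0\}.
\]
The next lemma expresses three properties of resolvents in terms of graphs. Criteria of this kind are known: see \cite{ABJT} for (ii) and \cite[Theorem VIII.26]{RS} for (iii).

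\begin{lemma}\label{graphs}
Let all the relations below be closed, with $z$ in their resolvent sets.
\begin{itemize}
\item[(i)] $(S-z)^{-1}$ is compact if and only if the map $S\ni\{f,g\}\mapsto f$ is compact.
\item[(ii)] $(S_1-z)^{-1}-(S_2-z)^{-1}\in\gS_p$ if and only if the quotient map $S_1\to\gK^2/S_2$ is in $\gS_p$.
\item[(iii)] If $\sup_\eps\|(S_\eps-z)^{-1}\|<\infty$, then $(S_\eps-z)^{-1}\to(S-z)^{-1}$ strongly if and only if $S\subset\lim S_\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map in question is $(S-z)^{-1}E$, and $E:S\to\gK$ is an isomorphism.

(ii) The bounded map $\{f,g\}\mapsto f-(S_2-z)^{-1}(g-zf)$ is onto $\gK$ and has kernel $S_2$. So it identifies $\gK^2/S_2$ with $\gK$. On $S_1$ it equals $[(S_1-z)^{-1}-(S_2-z)^{-1}]E$.

(iii) Let $F=\{f,g\}\in S$. If $F_\eps=\{f_\eps,g_\eps\}\in S_\eps$ tends to $F$, then
\[
(S_\eps-z)^{-1}EF=f_\eps+(S_\eps-z)^{-1}E(F-F_\eps)\to f=(S-z)^{-1}EF .
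\]
Conversely, if $f_\eps:=(S_\eps-z)^{-1}EF\to f$, then $\{f_\eps,EF+zf_\eps\}\in S_\eps$ tends to $F$.
\end{proof}

\section{Dirac operators with point interactions}

\subsection{The maximal operator at the energy $c^2/2$}

For $\eps\ge0$, let $T_\eps$ be the set of pairs $\{f,g\}\in\gH^2$ such that
\begin{equation}\label{system}
f=\binom{u}{-i\eps v},\qquad v'=-g_1,\qquad u'=v+i\eps g_2
\end{equation}
on each cell, with $u$ and $v$ absolutely continuous up to the ends of the cell. If $\eps=1/c$, then \eqref{system} says that $v=icf_2$ and $(D-c^2/2)f=g$. If $\eps=0$, it says that $f_2=0$, $v=u'$ and $-u''=g_1$, with $g_2$ arbitrary. Hence
\[
T_{1/c}=D_X^*-c^2/2,\qquad T_0=H_X^*\oplus O,\qquad O:=\{0\}\times L^2(\cI).
\]
The relation $O$ is self-adjoint and its resolvent is zero.

Put $r_{2n-1}=d_n^{1/2}$ and $r_{2n}=d_n^{1/2}(d_n^2+\eps^2)^{1/2}$, and define
\begin{equation}\label{Gamma}
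\begin{aligned}
(\Gamma_0f)_{2n-1}&=r_{2n-1}\,u(x_{n-1}+),&
(\Gamma_1f)_{2n-1}&=\frac{v(x_{n-1}+)-v(x_n-)}{r_{2n-1}},\\
(\Gamma_0f)_{2n}&=r_{2n}\,v(x_n-),&
(\Gamma_1f)_{2n}&=\frac{u(x_n-)-u(x_{n-1}+)-d_nv(x_n-)}{r_{2n}}.
\end{aligned}
\end{equation}
These are the mappings of \cite[Theorem 3.10]{CMP} when $\eps=1/c$, and those of \cite[Theorem 4.7]{KM} when $\eps=0$.

On $\Delta_n$ write $t=x-x_{n-1}$, and let $(V\phi)(x)=\int_{x_{n-1}}^x\phi$. Then $\|V\|\le d^*$ on $L^2(\cI)$, and $(V^*\phi)(x)=\int_x^{x_n}\phi$. Define
\[
K_\eps=\begin{pmatrix}VV^*&i\eps V\\-i\eps V^*&0\end{pmatrix},\qquad
e_{2n-1}=\frac{\chi_{\Delta_n}}{r_{2n-1}}\binom10,\qquad
e_{2n}=\frac{\chi_{\Delta_n}}{r_{2n}}\binom t{-i\eps},\qquad
\gamma_\eps h=\sum_jh_je_j .
\]
The operator $K_\eps$ is bounded and self-adjoint. We omit the index $\eps$ when it is fixed.

\begin{lemma}\label{main}
For every $\eps\ge0$ the following hold.
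\begin{itemize}
\item[(i)] $\frac1{24}\|h\|^2\le\|\gamma h\|^2\le2\|h\|^2$.
\item[(ii)] $T=\bigl\{\{Kg+\gamma h,\,g\}:g\in\gH,\ h\in\cH\bigr\}$. For $f=Kg+\gamma h$ one has $\Gamma_0f=h$ and $\Gamma_1f=\gamma^*g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Different cells are orthogonal. With $\nu_n=d_n(d_n^2+\eps^2)^{-1/2}\in(0,1]$, the Gram matrix of $e_{2n-1},e_{2n}$ is
\[
\begin{pmatrix}1&\nu_n/2\\ \nu_n/2&1-2\nu_n^2/3\end{pmatrix}.
\]
Its trace is at most $2$ and its determinant is $1-11\nu_n^2/12\ge1/12$. So its eigenvalues lie in $[1/24,2]$.

(ii) For given $g$, the general solution of \eqref{system} on $\Delta_n$ is
\[
v=q+V^*g_1,\qquad u=p+qt+VV^*g_1+i\eps Vg_2,
\]
where $p=u(x_{n-1}+)$ and $q=v(x_n-)$ are arbitrary. This is $f=Kg+\sum h_je_j$ with $h=\Gamma_0f$. By (i), $f\in\gH$ exactly when $h\in\cH$. Finally,
\[
r_{2n-1}(g,e_{2n-1})=-\int_{\Delta_n}v',\qquad
r_{2n}(g,e_{2n})=\int_{\Delta_n}(tg_1+i\eps g_2)=\int_{\Delta_n}(u-tv)'.
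\]
These are the two numerators in \eqref{Gamma}, so $\gamma^*g=\Gamma_1f$.
\end{proof}

The Gram matrix also occurs in \cite{CMP}, as the derivative of the regularized Weyl function at $c^2/2$.

\subsection{The boundary triplet and the extensions}

By Lemma \ref{main}(i), the operator $L:=\gamma(\gamma^*\gamma)^{-1}$ satisfies $\|L\|\le\sqrt{24}$ and $\gamma^*L=L^*\gamma=I$. Put $\gM=\ker\gamma^*$ and $P=I-L\gamma^*$, the orthogonal projection onto $\gM$. Lemma \ref{main}(ii) shows that
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(h,k,m)=\{K(Lk+m)+\gamma h,\ Lk+m\},\\
\Phi^{-1}\{f,g\}=\bigl(L^*(f-Kg),\ \gamma^*g,\ Pg\bigr)
\end{gathered}
\end{equation}
are mutually inverse bounded maps between $\cH^2\oplus\gM$ and $T$. Both act cell by cell. The first two coordinates are $h=\Gamma_0f$ and $k=\Gamma_1f$.

\begin{theorem}\label{triplet}
$\{\cH,\Gamma_0,\Gamma_1\}$ is a boundary triplet for $D_X^*$ if $\eps=1/c$, and for $H_X^*$ if $\eps=0$. That is, $\{\Gamma_0,\Gamma_1\}$ maps the domain onto $\cH^2$ and Green's identity holds.
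\end{theorem}

\begin{proof}
Surjectivity is contained in \eqref{Phi}. For two elements of $T$, the equality $K=K^*$ gives
\begin{equation}\label{green}
(g,\tilde f)-(f,\tilde g)=(g,\gamma\tilde h)-(\gamma h,\tilde g)=(\Gamma_1f,\Gamma_0\tilde f)-(\Gamma_0f,\Gamma_1\tilde f).
\end{equation}
The left side is unchanged by the real shift $c^2/2$.
\end{proof}

For a relation $\Theta$ in $\cH$, let $D_{X,\Theta}$ and $H_{X,\Theta}$ be the restrictions of $D_X^*$ and $H_X^*$ by the condition $\{\Gamma_0f,\Gamma_1f\}\in\Theta$. Then
\begin{equation}\label{TTheta}
T_{\eps,\Theta}:=\Phi_\eps(\Theta\oplus\gM_\eps)=
\begin{cases}D_{X,\Theta}-c^2/2,&\eps=1/c,\\ H_{X,\Theta}\oplus O,&\eps=0.\end{cases}
\end{equation}

\begin{theorem}\label{corr}
Let $\Theta,\Theta_1,\Theta_2$ be closed relations in $\cH$.
\begin{itemize}
\item[(i)] The map $\Theta\mapsto D_{X,\Theta}$ is a bijection onto the closed operators between $D_X$ and $D_X^*$. The operator $D_{X,\Theta}$ is symmetric, self-adjoint, $m$-dissipative or $m$-accumulative exactly when $\Theta$ is. In the symmetric case $n_\pm(D_{X,\Theta})=n_\pm(\Theta)$.
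\item[(ii)] The embedding $\dom D_{X,\Theta}\to\gH$ is compact in the graph norm if and only if $d_n\to0$ and $\Theta\ni\{h,k\}\mapsto h$ is compact. Thus, when both resolvent sets are nonempty, $D_{X,\Theta}$ has compact resolvent if and only if $d_n\to0$ and $\Theta$ has compact resolvent.
\item[(iii)] For $z\in\rho(D_{X,\Theta_1})\cap\rho(D_{X,\Theta_2})$, $\zeta\in\rho(\Theta_1)\cap\rho(\Theta_2)$ and $0<p\le\infty$,
\[
(D_{X,\Theta_1}-z)^{-1}-(D_{X,\Theta_2}-z)^{-1}\in\gS_p
\iff(\Theta_1-\zeta)^{-1}-(\Theta_2-\zeta)^{-1}\in\gS_p .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) The condition $\Gamma_0f=\Gamma_1f=0$ means that $f$ vanishes at both ends of every cell. So $\Theta=\{0\}$ gives $D_X$, and the bijection follows from \eqref{TTheta}. By \eqref{green}, $\Phi$ carries the form $\omega$ on $\cH^2$, extended by zero to $\gM$, to the form $\omega$ on $T$. Since $D_{X,\Theta}^*\subset D_X^*$, it follows that $D_{X,\Theta}^*=D_{X,\Theta^*}$. The sign of $\omega$ and the deficiency indices are therefore the same on both sides. So is maximality. Indeed, if $\omega$ is semidefinite on an extension $S$ of $D_X$, then the Cauchy--Schwarz inequality gives $\omega(D_X,S)=0$, that is, $S\subset D_X^*$.

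(ii) If $d_n\not\to0$, place translates of one test function in infinitely many cells. They lie in $\dom D_X$, are orthogonal, and have equal norms and equal graph norms. So the embedding is not compact. If $d_n\to0$, then $V$ is an orthogonal sum of compact operators whose norms tend to zero, so $K$ is compact. By \eqref{Phi}, the embedding is then a compact perturbation of $(h,k,m)\mapsto\gamma h$ on $\Theta\oplus\gM$. Now use Lemmas \ref{main}(i) and \ref{graphs}(i).

(iii) The quotient map $T_{\eps,\Theta_1}\to\gH^2/T_{\eps,\Theta_2}$ takes values in the closed subspace $T_\eps/T_{\eps,\Theta_2}$. In the coordinates $\Phi$, it is the quotient map $\Theta_1\to\cH^2/\Theta_2$ extended by zero to $\gM$. Apply Lemma \ref{graphs}(ii) on both sides.
\end{proof}

\begin{remark}
The resolvent sets in (ii) are nonempty in the self-adjoint, $m$-dissipative and $m$-accumulative cases. In general the condition $\rho(D_{X,\Theta})\ne\emptyset$, which is tacit in \cite[Theorem 5.26]{CMP}, is needed. Impose $u(x_1-)=-u(a+)$ and $v(x_1-)=v(a+)$ on the first cell, and $\Gamma_0f=0$ on the others. Then $\Theta$ has a resolvent of finite rank. Yet every $z\in\C$ is an eigenvalue of $D_{X,\Theta}$, with $u$ odd and $v$ even about the midpoint of $\Delta_1$.
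\end{remark}

\section{Non-relativistic limit}

We now mark dependence on $c$ by a superscript.

\begin{theorem}\label{limit}
Let $D^c_{X,\Theta_c}$, $c>1$, and $H_{X,\Theta}$ be $m$-accumulative, and let $z\in\C_+$. Then
\begin{equation}\label{nr}
\operatorname*{s-lim}_{c\to\infty}\bigl(D^c_{X,\Theta_c}-c^2/2-z\bigr)^{-1}=(H_{X,\Theta}-z)^{-1}\oplus0
\end{equation}
if and only if $\Theta\subset\lim\Theta_c$, the limit being taken as $c\to\infty$. In particular, \eqref{nr} holds if $l^2_0$ is a core for the operator $\Theta$, lies in every $\dom\Theta_c$, and $\Theta_ch\to\Theta h$ for $h\in l^2_0$. The same is true for $m$-dissipative extensions and $z\in\C_-$.
\end{theorem}

\begin{proof}
Let $\eps=1/c\to0$. Then $K_\eps\to K_0$ in norm. The operators $\gamma_\eps$, $\gamma_\eps^*$, $L_\eps$, $L_\eps^*$ and $P_\eps$ are uniformly bounded orthogonal sums of blocks, and each block is norm continuous at $\eps=0$. Hence they converge strongly.

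Suppose $\Theta\subset\lim\Theta_c$. Given $\{h,k\}\in\Theta$ and $m\in\gM_0$, choose $\{h_c,k_c\}\in\Theta_c$ tending to $\{h,k\}$. By the first formula in \eqref{Phi},
\[
T_{\eps,\Theta_c}\ni\Phi_\eps(h_c,k_c,P_\eps m)\to\Phi_0(h,k,m).
\]
Conversely, if elements of $T_{\eps,\Theta_c}$ tend to $\Phi_0(h,k,0)$, then their boundary values tend to $\{h,k\}$ by the second formula in \eqref{Phi}. Therefore
\[
\Theta\subset\lim\Theta_c\iff T_{0,\Theta}\subset\lim T_{\eps,\Theta_c}.
\]
By \eqref{TTheta} and Lemma \ref{graphs}(iii), the right side is equivalent to \eqref{nr}. The assertion about cores follows because $\lim\Theta_c$ is closed.
\end{proof}

\section{Gesztesy--\v Seba realizations}

\subsection{Parametrization by Jacobi matrices}

Put $\alpha_0=0$, $R=\diag(r_j)$ and
\[
J=\begin{pmatrix}
0&-1&&&\\
-1&-d_1-\beta_1&1&&\\
&1&\alpha_1&-1&\\
&&-1&-d_2-\beta_2&\ddots\\
&&&\ddots&\ddots
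\end{pmatrix}.
\]
Let $\mathring B$ be the operator $R^{-1}JR^{-1}$ on $l^2_0$, and let $B$ be its closure. The entries of this symmetric Jacobi matrix are
\begin{equation}\label{entries}
\begin{aligned}
B_{2n-1,2n-1}&=\frac{\alpha_{n-1}}{d_n},&
B_{2n,2n}&=-\frac{\nu_n^2(d_n+\beta_n)}{d_n^3},\\
B_{2n-1,2n}&=-\frac{\nu_n}{d_n^2},&
B_{2n,2n+1}&=\frac{\nu_n}{d_n^{3/2}d_{n+1}^{1/2}}.
\end{aligned}
\end{equation}
We write $B=B_{X,\alpha}$ when $\beta=0$, and $B=B_{X,\beta}$ when $\alpha=0$.

\begin{theorem}\label{jacobi}
For $\eps=1/c$, the operators $D_{X,\alpha}$ and $D_{X,\beta}$ equal $D_{X,B}$ with $B=B_{X,\alpha}$ and $B=B_{X,\beta}$ respectively. For $\eps=0$, the same holds with $H$ in place of $D$.
\end{theorem}

\begin{proof}
For $\{f,g\}\in T$, the sequence $y=R^{-1}\Gamma_0f$ has $y_{2n-1}=u(x_{n-1}+)$ and $y_{2n}=v(x_n-)$. With the convention $v(x_0-)=0$, formula \eqref{Gamma} gives
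\begin{align*}
(R\Gamma_1f-Jy)_{2n-1}&=v(x_{n-1}+)-v(x_{n-1}-)-\alpha_{n-1}u(x_{n-1}+),\\
(R\Gamma_1f-Jy)_{2n}&=u(x_n-)-u(x_n+)+\beta_nv(x_n-).
\end{align*}
So \eqref{jump} is equivalent to $\Gamma_1f=R^{-1}JR^{-1}\Gamma_0f$. Since $\Phi$ and $\Phi^{-1}$ act cell by cell, the pairs in $T$ that satisfy \eqref{jump} and vanish near $b$ form the set $\Phi(\mathring B\oplus\mathring\gM)$. Here $\mathring\gM$ consists of the elements of $\gM$ supported on finitely many cells, and it is dense in $\gM$. As $\Phi$ is a homeomorphism, the closure of this set is $\Phi(B\oplus\gM)$. Now apply \eqref{TTheta}.
\end{proof}

This completes the proof of (a)--(c) and of the general form of (d). We turn to the applications.

\subsection{Spectral properties}

A Jacobi matrix with diagonal entries $b_j$ and nonzero off-diagonal entries $a_j$ has equal deficiency indices, at most one. It is self-adjoint if $\sum|a_j|^{-1}=\infty$ (Carleman) or if $\sum|b_j|/|a_{j-1}a_j|=\infty$ (Dennis--Wall); see \cite[Chapter 1]{Akh}.

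\begin{corollary}\label{sa}
One has $n_\pm(D_{X,\alpha})=n_\pm(B_{X,\alpha})\le1$. The operator $D_{X,\alpha}$ is self-adjoint if $b=\infty$ or $\sum|\alpha_n|\sqrt{d_nd_{n+1}}=\infty$. When it is self-adjoint, its spectrum is discrete if and only if $d_n\to0$ and $B_{X,\alpha}$ has discrete spectrum. All of this also holds with $\beta$ in place of $\alpha$.
\end{corollary}

\begin{proof}
By Theorems \ref{corr} and \ref{jacobi}, only the two tests need checking. Since $|a_{2n-1}|^{-1}=r_{2n-1}r_{2n}\ge\eps d_n$, Carleman's test applies when $b=\infty$. The $j$th Dennis--Wall term is $|J_{jj}|r_{j-1}r_{j+1}$. It is at least $\eps^2|\alpha_n|\sqrt{d_nd_{n+1}}$ for $j=2n+1$, and equals $|d_n+\beta_n|\sqrt{d_nd_{n+1}}$ for $j=2n$. Finally, $\sum d_n\sqrt{d_nd_{n+1}}<\infty$ when $b<\infty$.
\end{proof}

For $b=\infty$, let $D_N$ be $D_{X,\alpha}$ with $\alpha=0$. This is the free half-line Dirac operator with $f_2(a+)=0$. Its spectrum is purely absolutely continuous and equals $\Sigma=\R\setminus(-c^2/2,c^2/2)$. Recall that self-adjoint operators have the same essential spectrum if their resolvent difference is compact (Weyl), and have unitarily equivalent absolutely continuous parts if it is of trace class (Birman--Kuroda) \cite{RS}.

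\begin{corollary}\label{spec}
Let $b=\infty$.
\begin{itemize}
\item[(i)] If $\alpha_n/d_{n+1}\to0$, then $\sigma_{\rm ess}(D_{X,\alpha})=\Sigma$.
\item[(ii)] If $\sum|\alpha_n|/d_{n+1}<\infty$, then the absolutely continuous part of $D_{X,\alpha}$ is unitarily equivalent to $D_N$.
\item[(iii)] If $d_*>0$ and $\alpha$ is unbounded, then $\sigma_{\rm ac}(D_{X,\alpha})=\emptyset$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $B_{X,\alpha}=B_N+A$, where $B_N$ is the matrix of $D_N$ and $A$ is diagonal with entries $\alpha_n/d_{n+1}$ and zeros. The operator $A$ is compact in (i) and of trace class in (ii). So Theorem \ref{corr}(iii) applies.

For (iii) we decouple as in \cite{SS}. Choose $n_1<n_2<\cdots$ with $\sum|\alpha_{n_j}|^{-1}<\infty$. Let $A_\infty$ be the self-adjoint relation obtained from $A$ by making the entries $\alpha_{n_j}/d_{n_j+1}$ infinite. The resolvents of $A$ and $A_\infty$ differ by a trace class operator. Since $d_*>0$, the matrix $B_N$ is bounded, so $\{h,k\}\mapsto\{h,k+B_Nh\}$ is an isomorphism of $\cH^2$. By Lemma \ref{graphs}(ii), the resolvents of $B_{X,\alpha}$ and $\Theta:=B_N+A_\infty$ also differ by a trace class operator. In $D_{X,\Theta}$ the conditions at $x_{n_j}$ become $u(x_{n_j}\pm)=0$. Hence $D_{X,\Theta}$ is an orthogonal sum of operators with compact resolvent on bounded intervals, and it has pure point spectrum. Apply Theorem \ref{corr}(iii) again.
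\end{proof}

\begin{remark}\label{errata}
Two applications in the arXiv version of \cite{CMP} do not hold as stated.

(i) The even diagonal entries of $B_{X,\alpha}$ are printed there as $-\nu_n/d_n^2$. The factorization used in the proof of \cite[Proposition 5.2]{CMP} gives $-\nu_n^2/d_n^2$, as in \eqref{entries}. The half-line discreteness test \cite[Proposition 5.30]{CMP} relies on the printed entries, and it fails. Indeed, for $\phi\in C_0^\infty(a,\infty)$ the function $f=(0,\phi)^\top$ lies in $\dom D_{X,\alpha}$, and $\|(D_{X,\alpha}+c^2/2)f\|=c\|\phi'\|$. Dilating $\phi$ shows that $-c^2/2\in\sigma_{\rm ess}(D_{X,\alpha})$ for every $\alpha$.

(ii) According to \cite[Theorem 5.21(iii)]{CMP}, unboundedness of $\alpha_n/d_{n+1}$ excludes absolutely continuous spectrum even when $d_*=0$. However, for $x_n=n$ and $\alpha_n=2^{-n}$, Corollary \ref{spec}(ii) gives $\sigma_{\rm ac}(D_{X,\alpha})=\Sigma$. Adding the points $n+4^{-n}$ with strength zero leaves the operator unchanged and makes the ratios unbounded.
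\end{remark}

\subsection{Non-relativistic limit of the Gesztesy--\v Seba operators}

\begin{corollary}\label{GSlimit}
Suppose that $H_{X,\alpha}$ is self-adjoint, and that $D^c_{X,\alpha}$ is self-adjoint for all $c>1$. Then, for $z\in\C\setminus\R$,
\[
\operatorname*{s-lim}_{c\to\infty}\bigl(D^c_{X,\alpha}-c^2/2-z\bigr)^{-1}=(H_{X,\alpha}-z)^{-1}\oplus0 .
\]
The same holds with $\beta$ in place of $\alpha$.
\end{corollary}

\begin{proof}
The entries \eqref{entries} are continuous at $\eps=0$, and $l^2_0$ is a core for $B$ by definition. Apply Theorems \ref{jacobi} and \ref{limit}.
\end{proof}

\begin{remark}
Here $d^*<\infty$ is no restriction, since long cells can be divided by points of strength zero. Corollary \ref{sa} verifies the hypothesis on the Dirac operators. The hypothesis on $H_{X,\alpha}$ holds if $b=\infty$ and the operator is bounded below \cite{AKM}. The hypothesis on $H_{X,\beta}$ holds if $b=\infty$ \cite{BSW}, or if $\sum_nd_{n+1}\bigl|\sum_{j\le n}(\beta_j+d_j)\bigr|^2=\infty$ \cite[Theorem 6.3]{KM}. Thus Corollary \ref{GSlimit} contains all three cases of \cite[Theorem 5.43]{CMP}.
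\end{remark}

\end{document}
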